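\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\dah}{\Delta\alpha_{\rm had}^{(5)}(M_Z^2)}
\newcommand{\dal}{\Delta\alpha^{(3)}(-s_0)}
\newcommand{\GeV}{~{\rm GeV}}

\begin{document}

\begin{center}
{\Large\bf Improving $\alpha_{\rm QED}(M_Z^2)$ by Euclidean windows\\[2mm] and analytic continuation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The light-quark contribution to the running QED coupling at $s=-4\GeV^2$ is expressed through three quantities already computed for the muon anomaly: the total hadronic vacuum polarisation term and its short-distance and intermediate windows. One fixed combination of their weights reproduces the dispersive weight to better than 0.2\% for $0.70<\sqrt s<1.81\GeV$. The positivity of $R$ then bounds the remainder from this interval without using the conflicting measurements there. In the continuation to the $Z$ pole, the sensitivity to $\alpha_S$ is halved by keeping its correlation with the charm mass. With published inputs we find $\dah=(278.23\pm0.28)\times10^{-4}$ and $\alpha^{-1}(M_Z^2)=128.9168\pm0.0038$. The uncertainty is about 40\% smaller than in the most precise recent lattice and dispersive evaluations.
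\end{abstract}

\section{Introduction}

Precision tests of the electroweak theory need the QED coupling at the $Z$ mass,
\begin{equation}
\alpha^{-1}(M_Z^2)=\alpha^{-1}\left[1-\Delta\alpha_{\rm lep}(M_Z^2)-\dah-\Delta\alpha^{\rm top}(M_Z^2)\right].
\label{alpha}
\end{equation}
Here $\alpha^{-1}=137.035999$, $\Delta\alpha_{\rm lep}=314.979\times10^{-4}$ \cite{Sturm} and $\Delta\alpha^{\rm top}=-0.72\times10^{-4}$ \cite{KNT}. Almost all of the uncertainty lies in
\begin{equation}
\Delta\alpha_{\rm had}(s)=-\frac{\alpha s}{3\pi}\,P\!\int\frac{R(s')\,ds'}{s'(s'-s)},
\label{disp}
\end{equation}
where $R$ is the ratio of the hadronic to the point-like muon-pair cross section in $e^+e^-$ annihilation. Below, all values of $\Delta\alpha$ are in units of $10^{-4}$ and all contributions to the muon anomaly $a_\mu$ are in units of $10^{-10}$.

Martin, Outhwaite and Ryskin \cite{MOR} obtained $\dah=274.26\pm1.90$ or $276.49\pm2.14$, according to whether inclusive or exclusive data were used below 2~GeV. They also tried evaluating (\ref{disp}) at a space-like point $s=-s_0$ and continuing with perturbative QCD \cite{EJKV}. The gain on the data side was lost to the uncertainties from the charm mass and the QCD scale.

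Later dispersive analyses reached errors of about 1.0 \cite{KNT,DHMZ}, and Narison has recently quoted $277.07\pm0.45$ \cite{Narison}. The data have meanwhile developed a new conflict, in the $\pi^+\pi^-$ channel around the $\rho$ \cite{CMD3,WP25}. Lattice QCD avoids it by supplying the space-like value directly. Erler and Ferro-Hern\'andez \cite{EFH} found $278.42\pm0.63$ in this way, with an error of 0.4 for a less cautious choice of $\alpha_S$. Their lattice input was preliminary, and its error was carried over by assumption from $s=-1\GeV^2$. The best dedicated lattice calculation is that of the Mainz group \cite{Mainz,MainzL},
\begin{equation}
\dah=278.21\pm0.34_{\rm lat}\pm0.35_{\rm pQCD}=278.21\pm0.49 .
\label{mainz}
\end{equation}

Here we reduce both errors in (\ref{mainz}). The same current correlator has been computed very accurately with other weights, namely the Euclidean windows \cite{RBC} of $a_\mu$. We show that these numbers fix the space-like coupling. The idea of trading a dispersive weight for a better known one goes back at least to Ref.~\cite{Groote}. Combinations of lattice observables have been proposed for isolating regions of $R$ \cite{CEH,Boito}, and windows have been analysed jointly with the running coupling in order to compare lattice and data \cite{DFG}. To our knowledge, the sum rule (\ref{master}) below, its positivity bound and the resulting determination are new.

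In Section~2 we derive the sum rule, and in Section~3 we evaluate its remainder. Section~4 gives the space-like coupling. In Section~5 we continue to the $Z$ pole and discuss the charm mass. Section~6 compares the result with other determinations and Section~7 is a summary. No new simulation or measurement is involved, and the numerical work is hand arithmetic on the formulae and inputs given or cited.

\section{A window sum rule in the space-like region}

From now on $R$ refers to the $u,d,s$ part of the electromagnetic current, and $s_0=4\GeV^2$. In terms of a positive measure $d\nu$, relation (\ref{disp}) reads
\begin{equation}
\dal=\int d\nu\;T(s),\qquad d\nu=\frac{\alpha}{3\pi}R(s)\frac{ds}{s},\qquad T(s)=\frac{s_0}{s+s_0}.
\label{T}
\end{equation}

The Euclidean correlator and the window quantities are \cite{BM,RBC}
\begin{equation}
G(t)=\frac{1}{24\pi^2}\int ds\,\sqrt s\,R(s)\,e^{-\sqrt s\,t},\qquad
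a_w=\frac{\alpha^2m_\mu^2}{9}\int_0^\infty dt\;t^4\kappa(t)\,\Theta_w(t)\,G(t).
\label{G}
\end{equation}
With $\vartheta(t;t')=[1+e^{2(t-t')/\Delta}]^{-1}$ and $\Delta=0.15$~fm, the three weights that we need are
\begin{equation}
\Theta_0=1,\qquad \Theta_{\rm SD}=\vartheta(t;0.4~{\rm fm}),\qquad
\Theta_{\rm W}=\vartheta(t;1~{\rm fm})-\vartheta(t;0.4~{\rm fm}).
\end{equation}
Thus $a_0$ is the full leading-order light-quark contribution to $a_\mu$. The QED kernel has the expansion \cite{DM}
\begin{equation}
\kappa=1+\frac{120L-169}{600}\tau^2+\frac{210L-401}{9800}\tau^4+\frac{360L-787}{324000}\tau^6+\ldots,
\end{equation}
where $\tau=m_\mu t$ and $L=\ln\tau+\gamma_E$. Interchanging the integrations in (\ref{G}) gives
\begin{equation}
a_w=N\int d\nu\;k_w(s),\qquad
k_w(s)=\frac{s^{3/2}}{24}\int_0^\infty dt\;t^4\kappa(t)\,\Theta_w(t)\,e^{-\sqrt s\,t},
\label{kw}
\end{equation}
with $N=\alpha m_\mu^2/3\pi=8.64375\times10^{-6}\GeV^2$. For the total, $k_0$ is the familiar kernel
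\begin{equation}
k_0(s)=3\int_0^1 dz\,\frac{z^2(1-z)}{m_\mu^2z^2+s(1-z)} .
\end{equation}

For any constants $c_w$, equations (\ref{T}) and (\ref{kw}) imply the identity
\begin{equation}
\dal=\frac{c_0a_0+c_{\rm W}a_{\rm W}+c_{\rm SD}a_{\rm SD}}{N}+\int d\nu\;r(s),\qquad
r=T-\sum_w c_wk_w .
\label{master}
\end{equation}
We choose the constants so that $r$ nearly vanishes at $\sqrt s\simeq0.7$, 1.0 and 1.6~GeV:
\begin{equation}
c_0=0.182\GeV^2,\qquad c_{\rm W}=0.803\GeV^2,\qquad c_{\rm SD}=3.658\GeV^2 .
\label{c}
\end{equation}
This choice depends only on the kernels.

There is a simple reason why three terms suffice. In the representation (\ref{kw}), $T$ corresponds to replacing $\kappa\Theta_w$ by
\[
\frac{12}{t^4}\left[t^2-\frac{4}{s_0}\sin^2\frac{\sqrt{s_0}\,t}{2}\right],
\]
which falls smoothly from $s_0$ to zero. The windows approximate this function by a staircase. The difference oscillates in $t$, and the broad factor $t^4e^{-\sqrt s\,t}$ averages it away. All the $c_w$ are positive, so the input errors are not amplified by cancellations.

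To evaluate $k_{\rm SD}$ and $k_{\rm W}$ we use the trapezoidal rule with step $h=0.1~{\rm fm}=0.506773\GeV^{-1}$. Put $y=h\sqrt s$ and $x=e^{-y}$. Then
\begin{equation}
k_{\rm SD}=\frac{h^2y^3}{24}\Big[\sum_{n\ge1}A_nx^n-g\Big],\qquad
k_{\rm SD}+k_{\rm W}=\frac{h^2y^3}{24}\Big[\sum_{n\ge1}B_nx^n-g\Big].
\label{sum}
\end{equation}
The coefficients $A_n=n^4\kappa(nh)\vartheta(nh;4h)$ and $B_n=n^4\kappa(nh)\vartheta(nh;10h)$ are listed in Table~\ref{tab:AB}. The term
\[
g=\frac{x(1+11x+11x^2+x^3)}{(1-x)^5}-\frac{24}{y^5}
\]
removes the end-point error of the rule at $t=0$. The poles of $\vartheta$ lie a distance $\pi\Delta/2$ from the real axis, so the error they cause is suppressed by $e^{-\pi^2\Delta/h}\simeq4\times10^{-7}$. The resulting kernels are shown in Table~\ref{tab:k}.

\begin{table}[t]
\centering\small
\begin{tabular}{|rrr|rrr|rrr|}\hline
$n$&$A_n$&$B_n$&$n$&$A_n$&$B_n$&$n$&$A_n$&$B_n$\\\hline
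1&0.97989&0.99783&8&18.436&3587.83&15&0.018&54.70\\
2&14.8552&15.8870&9&7.714&4803.28&16&0.006&18.40\\
3&63.2199&79.8775&10&3.062&4565.10&17&--&6.09\\
4&125.198&250.311&11&1.166&2750.98&18&--&1.99\\
5&126.326&604.794&12&0.429&1196.59&19&--&0.64\\
6&80.734&1236.68&13&0.154&449.79&20&--&0.20\\
7&40.943&2235.42&14&0.054&159.27&&&\\\hline
\end{tabular}
\caption{\small The coefficients in (\ref{sum}).}
\label{tab:AB}
\end{table}

\begin{table}[t]
\centering\small
\begin{tabular}{|cc|ccc|c|r|}\hline
$x$&$\sqrt s$ (GeV)&$k_{\rm SD}$&$k_{\rm W}$&$k_0$&$T$&$10^3\,r$\\\hline
0.850&0.321&0.010246&0.23505&6.5747&0.97493&$-448$\\
0.825&0.380&0.014838&0.30241&5.0285&0.96523&$-247$\\
0.800&0.440&0.020175&0.36449&3.9382&0.95377&$-129.5$\\
0.775&0.503&0.026134&0.41755&3.1438&0.94052&$-62.6$\\
0.750&0.568&0.032573&0.45917&2.5495&0.92544&$-26.4$\\
0.725&0.635&0.039339&0.48810&2.0948&0.90854&$-8.57$\\\hline
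0.700&0.704&0.046274&0.50413&1.74033&0.88981&$-1.02$\\
0.675&0.776&0.053222&0.50788&1.45941&0.86928&$1.15$\\
0.650&0.850&0.060033&0.50055&1.23364&0.84699&$0.93$\\
0.625&0.927&0.066566&0.48373&1.04997&0.82302&$-0.01$\\
0.600&1.008&0.072691&0.45923&0.89890&0.79744&$-0.82$\\
0.575&1.092&0.078294&0.42889&0.77345&0.77035&$-1.21$\\
0.550&1.180&0.083274&0.39451&0.66836&0.74188&$-1.16$\\
0.500&1.368&0.091045&0.31999&0.50423&0.68134&$-0.42$\\
0.450&1.576&0.095527&0.24625&0.38417&0.61702&$-0.07$\\
0.400&1.808&0.096503&0.18016&0.29435&0.55027&$-0.98$\\\hline
0.300&2.376&0.088229&0.08232&0.17276&0.41476&$-5.53$\\
0.200&3.176&0.068627&0.02880&0.09758&0.28397&$-7.96$\\
0.100&4.544&0.041802&0.00620&0.04801&0.16231&$-4.32$\\
0.050&5.911&0.026579&0.00187&0.02845&0.10271&$-1.20$\\\hline
\end{tabular}
\caption{\small The window kernels (in GeV$^{-2}$), the dispersive weight $T$ and the residual $r$ for the choice (\ref{c}). The middle block covers the $\rho$, $\omega$, $\phi$ and most of the multi-hadron region.}
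\label{tab:k}
\end{table}

\section{Removal of the ambiguities in $R$}

We split $\int d\nu\,r$ at $\sqrt s=0.704$ and 1.808~GeV into three parts, $\delta_{\rm low}$, $\delta_{\rm mid}$ and $\delta_{\rm high}$. The outer two are small, and a rough knowledge of $R$ is enough for them. The middle one can be bounded.

Below 0.704~GeV only the $\pi^+\pi^-$ channel matters, so $R=\beta_\pi^3|F_\pi|^2/4$ with $\beta_\pi^2=1-4m_\pi^2/s$. We use the pion-loop form of the representation of Guerrero and Pich \cite{GP},
\begin{align}
|F_\pi|^2&=\frac{M^4}{(M^2-s)^2+\left(M^2s\beta_\pi^3/96\pi f^2\right)^2}\,
\exp\left[-\frac{s\,A(s)}{48\pi^2f^2}\right],\\
A(s)&=\ln\frac{m_\pi^2}{M^2}+\frac{8m_\pi^2}{s}-\frac53+\beta_\pi^3\ln\frac{1+\beta_\pi}{1-\beta_\pi},\nonumber
\end{align}
with $M=0.775\GeV$ and $f=0.0922\GeV$. At the first seven points of Table~\ref{tab:k} this gives
\[
R=0.047,\ \ 0.153,\ \ 0.295,\ \ 0.517,\ \ 0.935,\ \ 1.93,\ \ 4.86 .
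\]
With no adjustment it yields contributions to $a_\mu$ of 110 below 0.6~GeV and 212 below 0.7~GeV. The values from the data are about 110 and 215 \cite{WP20}.

In the variable $x$ the measure is $d\nu=(2\alpha/3\pi)R\,|dx|/(xy)$. Simpson's rule over the seven points gives $-0.351$, and the short interval down to threshold adds $-0.022$. Allowing a common error of 5\% on $R$, we have
\begin{equation}
\delta_{\rm low}=-0.37\pm0.02 .
\end{equation}

Above 1.808~GeV the last five rows of Table~\ref{tab:k} give $\int r\,d\ln\sqrt s=-6.0\times10^{-3}$. At higher energies $r$ changes sign near 7~GeV, stays below about $0.7\times10^{-3}$ and finally falls as $0.16\GeV^2/s$. This tail adds $+0.7\times10^{-3}$. Three-flavour QCD gives $R\simeq2.16$ where the integrand is concentrated. We assign a 10\% error to cover quadrature, duality violations and differences from the data:
\begin{equation}
\delta_{\rm high}=-0.18\pm0.02 .
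\end{equation}

In the middle interval, interpolation of Table~\ref{tab:k} puts the two largest excursions of $r$ at about $\pm1.25\times10^{-3}$, near 0.80 and 1.13~GeV. The ratio $|r|/T$ is largest at the upper end, where it is $1.8\times10^{-3}$. Hence
\begin{equation}
|r(s)|\le\epsilon\,T(s),\qquad \epsilon=1.9\times10^{-3},\qquad 0.704\le\sqrt s\le1.808\GeV .
\label{eps}
\end{equation}
Let $I_{\rm low}$, $I_{\rm mid}$ and $I_{\rm high}$ be the three parts of $\int d\nu\,T$, and let $D=\dal-\delta_{\rm mid}$ be the sum of the other terms on the right of (\ref{master}). Since $d\nu\ge0$,
\[
|\delta_{\rm mid}|\le\epsilon I_{\rm mid}=\epsilon\,(D+\delta_{\rm mid}-I_{\rm low}-I_{\rm high}).
\]
The forms of $R$ used above give $I_{\rm low}=9.4$ and $I_{\rm high}=13.4$, and Section~4 gives $D=60.07$. Therefore
\begin{equation}
|\delta_{\rm mid}|\le\frac{\epsilon}{1-\epsilon}\,(D-I_{\rm low}-I_{\rm high})=0.07 .
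\label{mid}
\end{equation}

This bound holds for any shape of $R$ in the interval. It covers the present disagreement at the $\rho$ peak and nearly all of the inclusive--exclusive region of Ref.~\cite{MOR}. The difference of 1.7 found there between 1.46 and 1.9~GeV would move our remainder by less than 0.003. We set $\delta_{\rm mid}=0$ and count the whole of (\ref{mid}) as one standard deviation.

\section{Determination of $\dal$}

We need the $u,d,s$ parts of the three quantities, including isospin breaking.

\begin{itemize}
\item[(i)] The BMW/DMZ calculation \cite{BMW} gives a total of $715.1\pm3.4$. It is a lattice result, apart from a tail beyond 2.8~fm which is taken from data and makes up less than 5\%. We subtract $14.64\pm0.05$ for charm \cite{HPQCD} and 0.32 for bottom \cite{ETM22}.

\item[(ii)] The same calculation gives $236.29\pm0.57$ for the intermediate window, in agreement with the $236.45\pm0.85$ of Ref.~\cite{FHM}. We subtract 2.92 for charm \cite{ETM24}, enlarging its error to 0.2 to allow for the spread between groups.

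\item[(iii)] For the connected $u,d$ part of the short-distance window we average $48.139\pm0.092$ \cite{FHM}, $47.85\pm0.14$ \cite{BMW} and $48.24\pm0.20$ \cite{ETM22}. After scaling the error by $\sqrt{\chi^2/2}=1.4$, this gives $48.08\pm0.10$. The strange part is $9.063\pm0.027$ \cite{ETM24}, and the disconnected part is negligible \cite{ETM22}. The QED factor $(3\alpha/4\pi)\sum e_q^4/\sum e_q^2$ adds 0.03, to which we give a 100\% error.
\end{itemize}
No Mainz result is used, so that the comparison with (\ref{mainz}) remains a test. The inputs are
\begin{equation}
a_0=700.1\pm3.4,\qquad a_{\rm W}=233.37\pm0.60,\qquad a_{\rm SD}=57.17\pm0.11 .
\end{equation}

The first term of (\ref{master}) is then
\begin{equation}
\frac{127.42+187.40+209.13}{8.64375}=60.62 .
\end{equation}
The three inputs contribute errors of 0.072, 0.056 and 0.047. We do not have their covariance matrix, so we add these linearly. The sum, 0.17, is an upper limit on the standard deviation for any correlation; addition in quadrature would give 0.10. Including the remainders of Section~3, we obtain
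\begin{equation}
\Delta\alpha^{(3)}(-4\GeV^2)=60.07\pm0.19 .
\label{spacelike}
\end{equation}

\section{Analytic continuation and the charm mass}

The continuation to $s=M_Z^2$ has been carried out in Ref.~\cite{EFH}, with five-loop running of $\alpha$, heavy-quark matching at ${\cal O}(\alpha_S^3)$ and QED corrections. At $s_0=4\GeV^2$, their Eq.~(4.23) is
\begin{align}
\dah=\;&\dal+218.32+350\,(\alpha_S-0.1185)-20\,(\hat m_c-1.270)\nonumber\\
&-1.3\,(\hat m_b-4.180)+1.2\,\langle\tfrac{\alpha_S}{\pi}G^2\rangle+13.7\,\langle m_s\bar ss\rangle .
\label{EFH}
\end{align}
Here $\alpha_S=\alpha_S(M_Z^2)$, the $\hat m_q=m_q(m_q)$ are $\overline{\rm MS}$ masses, and dimensionful quantities are in powers of GeV. An evaluation through the Adler function gives 218.34 for the constant \cite{AdlerPy}.

It is important not to treat $\alpha_S$ and $\hat m_c$ as independent in (\ref{EFH}). The lattice QCD+QED calculation of Ref.~\cite{HPQCD} determines the four-flavour mass
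\begin{equation}
m_c(3\GeV)=0.9841\pm0.0051\GeV ,
\label{mc}
\end{equation}
in which $\alpha_S$ enters only through a small scheme conversion. The mass $\hat m_c$ follows by running down from 3~GeV. A larger $\alpha_S$ therefore raises $\hat m_c$, and the two shifts in (\ref{EFH}) partly cancel. The mass at 3~GeV was already used as the input for the charm contribution by Bodenstein et al.\ \cite{BDSS}. We now work out the cancellation for (\ref{EFH}).

Write $a=\alpha_S(\mu^2)/\pi$, $da/d\ln\mu^2=-\beta(a)$ and $d\ln m/d\ln\mu^2=-\gamma(a)$. At four loops and for four flavours \cite{RG},
\begin{align}
\beta_4&=a^2(2.0833+3.2083a+6.349a^2+31.39a^3),\nonumber\\
\gamma&=a\,(1+3.6528a+9.947a^2+27.30a^3).
\end{align}
We take $\alpha_S=0.1183\pm0.0007$ \cite{FLAG}, the average also used for (\ref{mainz}), and $\hat m_b=4.18\pm0.02\GeV$. Then $a=0.03766$, 0.0719, 0.0811 and 0.1244 at $\mu=M_Z$, $\hat m_b$, 3~GeV and $\hat m_c$ respectively, and
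\begin{equation}
\ln\frac{\hat m_c}{m_c(3\GeV)}=\int_{a(3\,{\rm GeV})}^{a(\hat m_c)}\frac{\gamma}{\beta_4}\,da=0.256 .
\label{run}
\end{equation}
This gives $\hat m_c=1.2715\GeV$, and QED running adds $0.0012\GeV$.

A change $\delta\alpha_S$ translates the four-flavour coupling in $\ln\mu^2$. That is, $\delta a=\lambda\beta_4(a)$, where matching at $\hat m_b$ fixes
\begin{equation}
\lambda=\frac{\delta\alpha_S}{\pi\beta_5(a(M_Z))}\,\frac{\beta_5(a(\hat m_b))}{\beta_4(a(\hat m_b))}
=\frac{0.896}{0.002854\,\pi}\,\delta\alpha_S=100\,\delta\alpha_S .
\end{equation}
Varying (\ref{run}), including the $\hat m_c$ in its upper limit, we find
\begin{equation}
(1+2\hat\gamma)\,\delta\ln\hat m_c=\delta\ln m_c(3\GeV)+(\hat\gamma-\gamma_3)\,\lambda ,
\end{equation}
where $\hat\gamma=0.207$ and $\gamma_3=0.112$ are the values of $\gamma$ at $\hat m_c$ and at 3~GeV. Thus
\begin{equation}
\hat m_c=1.2727+8.5\,(\alpha_S-0.1183)+0.915\,[m_c(3\GeV)-0.9841].
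\label{mhat}
\end{equation}

Following Ref.~\cite{EFH}, we take $\langle\frac{\alpha_S}{\pi}G^2\rangle=0.01\GeV^4$ and $\langle m_s\bar ss\rangle=-0.003\GeV^4$, each with a 100\% error. Substituting (\ref{mhat}) in (\ref{EFH}) gives
\begin{align}
\dah=\;&\dal+218.17+180\,(\alpha_S-0.1183)\nonumber\\
&-18.3\,[m_c(3\GeV)-0.9841]-1.3\,(\hat m_b-4.18).
\label{cont}
\end{align}
The coefficient of $\alpha_S$ has fallen from 350 to 180.

As a check, we have re-evaluated the separate steps of Ref.~\cite{EFH} at our parameter values, without condensates. They are the conversion to $\overline{\rm MS}$ at 2~GeV, running to $\hat m_c$, charm matching, running to $\hat m_b$, bottom matching, running to $M_Z$, and conversion back to the on-shell coupling. In this order they give
\begin{equation}
25.62-15.93+1.79+68.24+0.27+184.90-46.67=218.22 ,
\label{check}
\end{equation}
compared with 218.20 from (\ref{EFH}).

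The errors are collected in Table~\ref{tab:err}. Three of the entries go beyond those of Ref.~\cite{EFH}.
\begin{itemize}
\item For truncation we combine the 0.05 quoted for (\ref{EFH}), the 0.07 quoted there for the first step of (\ref{check}), and 0.04 for a 2~MeV uncertainty in (\ref{run}).
\item To the dimension-four condensates we add 0.05 for the four-quark term \cite{SVZ}. This is the size of $4\pi\alpha\cdot\frac23\cdot\frac{224\pi}{81}\,\alpha_S\langle\bar qq\rangle^2/s_0^3$ for $\alpha_S\langle\bar qq\rangle^2=6\times10^{-4}\GeV^6$.
\item We allow 0.04 for the QED convention in the charm mass and for power-suppressed charm loops in the light-quark correlator.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|}\hline
Source&Error on $\dah$\\\hline
$a_0$, $a_{\rm W}$, $a_{\rm SD}$, added linearly&0.174\\
$\delta_{\rm mid}$, full bound&0.07\\
$\delta_{\rm low}$ and $\delta_{\rm high}$&0.03\\\hline
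Space-like value&0.19\\\hline\hline
$\alpha_S$&0.126\\
$m_c(3\GeV)$&0.093\\
$\hat m_b$&0.026\\
Truncation&0.10\\
Condensates&0.066\\
QED convention, charm loops&0.04\\\hline
Continuation&0.20\\\hline\hline
Total&0.28\\\hline
\end{tabular}
\caption{\small The error budget. The rows are combined in quadrature.}
\label{tab:err}
\end{table}

From (\ref{spacelike}) and (\ref{cont}), before rounding, we obtain
\begin{equation}
\dah=278.23\pm0.19\pm0.20=278.23\pm0.28 .
\label{result}
\end{equation}

\section{Comparison with other determinations}

Table~\ref{tab:comp} compares (\ref{result}) with earlier evaluations and shows the effect of changing the main inputs one at a time. In every variant the total error is below the lattice error alone in (\ref{mainz}). The first variant uses the pure lattice average for the total contribution to $a_\mu$, so the improvement does not depend on the data-driven tail of Ref.~\cite{BMW}.

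\begin{table}[t]
\centering
\begin{tabular}{|l|c|}\hline
Evaluation&$\dah$\\\hline
Martin, Outhwaite, Ryskin, inclusive \cite{MOR}&$274.26\pm1.90$\\
Martin, Outhwaite, Ryskin, exclusive \cite{MOR}&$276.49\pm2.14$\\
Keshavarzi, Nomura, Teubner \cite{KNT}&$276.09\pm1.12$\\
Davier et al.\ \cite{DHMZ}&$276.0\pm1.0$\\
Narison \cite{Narison}&$277.07\pm0.45$\\
Erler, Ferro-Hern\'andez \cite{EFH}&$278.42\pm0.63$\\
Mainz \cite{Mainz,MainzL}&$278.21\pm0.49$\\\hline
This work&$278.23\pm0.28$\\
\quad total $713.2\pm6.1$ \cite{WP25} in place of $715.1\pm3.4$&$278.19\pm0.32$\\
\quad $\alpha_S=0.11876\pm0.00058$ \cite{ALPHA}&$278.31\pm0.27$\\
\quad $\alpha_S=0.1180\pm0.0009$ \cite{PDG}&$278.18\pm0.30$\\
\quad error on $m_c(3\GeV)$ doubled&$278.23\pm0.32$\\\hline
\end{tabular}
\caption{\small Determinations of the hadronic contribution at the $Z$ pole.}
\label{tab:comp}
\end{table}

The very close agreement with the Mainz central value is partly accidental. Interpolating their space-like results \cite{MainzL} to $s=-4\GeV^2$ gives $66.2\pm0.3$ for five flavours. The heavy-quark moments \cite{HPQCD,HPQCDb} imply that about 5.6 of this comes from $c$ and $b$. The remaining $60.6\pm0.3$ is some 1.5 standard deviations above (\ref{spacelike}). Their continuation must therefore be about 0.6 below ours, to be compared with their perturbative error of 0.35. We have not traced this difference. Our continuation agrees with Refs.~\cite{EFH,AdlerPy} and with the check (\ref{check}).

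Our value is about two standard deviations above the dispersive results \cite{KNT,DHMZ,Narison}. This is the direction expected from the known difference between the lattice and most $e^+e^-$ data for $a_{\rm W}$. It is also 2.1 standard deviations above the inclusive solution favoured in Ref.~\cite{MOR}, and 0.8 above the exclusive one.

\section{Summary}

We have shown that the weight of the space-like dispersion integral at $s=-4\GeV^2$ is, to better than 0.2\% over the resonance region, a positive combination of three weights used for the muon anomaly. Existing calculations of $a_\mu$ therefore determine the light-quark running of $\alpha$ to 0.3\%. The remainder from the disputed part of $R$ is at most $0.07\times10^{-4}$, by positivity.

The charm mass, which limited the continuation in Ref.~\cite{MOR}, is an input here, and we claim no improved value for it. When it is specified at 3~GeV, its running cancels half of the dependence on $\alpha_S$. Our final results are
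\begin{equation}
\dah=(278.23\pm0.28)\times10^{-4}
\end{equation}
and, from (\ref{alpha}),
\begin{equation}
\alpha^{-1}(M_Z^2)=128.9168\pm0.0038 .
\end{equation}
The error is seven times smaller than in Ref.~\cite{MOR}, and 1.6 to 1.75 times smaller than in Refs.~\cite{Narison,Mainz}. It is at the level of $0.3\times10^{-4}$ set as a target for the FCC-ee \cite{MainzL}. The largest single error comes from the windows, and a covariance matrix for $a_0$, $a_{\rm W}$ and $a_{\rm SD}$ could reduce it without further simulation.

\end{document}
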